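\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\one{\mathbf 1}
\def\Cov{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On the Association of Infinitely Divisible Random Vectors%
\thanks{Keywords: Association, Infinite Divisibility, L\'evy Processes,
Self-decomposability, Large Deviations. MSC 2020: 60E07, 60E15, 60G51, 60F10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We address the problem of deciding from its characteristics whether an infinitely
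divisible vector is associated. To a L\'evy process in $\bbr^d$ with bounded jumps we
attach a number $\gamma$, given by a finite-dimensional variational formula in the
Gaussian covariance and the L\'evy measure. If $\gamma<0$, the process is associated at no
positive time. If $\gamma>0$, it is associated at all large times. Both behaviors occur
when $\gamma=0$. For processes with all exponential moments, the inequality $\gamma\ge0$
describes exactly the closure of the set of processes associated at some time. As an
application, the sufficient conditions of Pitt and of Resnick, which are necessary for
stable laws, are not necessary for self-decomposable ones. Finally, without moment
assumptions, association restricts neither the Gaussian covariance nor the L\'evy
measure off the diagonal.
\end{abstract}

\section{Introduction}

A random vector is associated, in the sense of Esary, Proschan and Walkup \cite{EPW}, if
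any two bounded increasing functions of it have nonnegative covariance. Pitt \cite{Pitt}
proved that a Gaussian vector is associated if and only if its covariances are nonnegative.
Resnick \cite{Res} proved that an infinitely divisible vector without Gaussian component
is associated when its L\'evy measure is carried by the positive and the negative
orthants. Lee, Rachev and Samorodnitsky \cite{LRS} showed that Resnick's condition is also
necessary for stable vectors, but Samorodnitsky \cite{Sam} found an example showing that it
is not necessary in general. What the two conditions characterize is the association
of a L\'evy process at \emph{every} time, see \cite{Sam} and Houdr\'e, P\'erez-Abreu and
Surgailis \cite{HPAS}.

This leaves the problem of determining when negative Gaussian correlations, or jumps
with coordinates of mixed signs, are compatible with association. We know of no earlier
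criterion. The answer depends on time, so the question to put to the characteristics is
whether the process is associated at \emph{some} time. For bounded jumps we answer it,
outside of a boundary case. It suffices to test pairs of monotone exponential
functions which depend on disjoint sets of coordinates, and this test is an explicit
inequality for the Gaussian covariance and the L\'evy measure. We do not obtain a
criterion at a prescribed time, and the time from which association holds is not made
explicit.

That exponential tests become sufficient for large convolution powers is known for
stochastic domination, by work of Aubrun and Nechita \cite{AN} and of Fritz \cite{Fri},
and for the comparison of experiments, by work of Mu, Pomatto, Strack and Tamuz
\cite{MPST}. Our theorem is an analogue for association. The difficulty is to treat all
pairs of increasing sets at once, including those for which one set is arbitrarily less
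likely than the other.

The paper is organized as follows. Section~\ref{sec:pre} fixes the notation.
Section~\ref{sec:nec} defines $\gamma$, proves that $\gamma\ge0$ is necessary, and computes
some examples. Section~\ref{sec:tilt} gives large deviation bounds which hold uniformly on
the whole space. They are combined in Section~\ref{sec:main} to prove our main result,
Theorem~\ref{thm:main}. Section~\ref{sec:app} contains the consequences, and a
complementary result for heavy tails, Theorem~\ref{thm:heavy}. Two technical lemmas are
proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

Throughout, $d\ge2$ and $\one=(1,\dots,1)\in\bbr^d$, while $e_1,\dots,e_d$ is the standard
basis. We write $|\lambda|=\sum_i|\lambda_i|$ and $\|x\|=\max_i|x_i|$, so that
$|\ip\lambda x|\le|\lambda|\,\|x\|$. The order on $\bbr^d$ and the operations $\vee$,
$\wedge$ are coordinatewise, $\bbr^d_+=[0,\infty)^d$ and $\bbr^d_-=-\bbr^d_+$. Monotonicity
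is meant in the wide sense, and a set is increasing if its indicator is.

By integration over level sets, a random vector $Y$ is associated if and only if
\begin{equation}\label{eq:assoc}
\bbp(Y\in A\cap B)\ge\bbp(Y\in A)\,\bbp(Y\in B)
\end{equation}
for all increasing Borel sets $A$ and $B$. Association is preserved by translations,
positive dilations, independent sums and weak limits \cite{EPW}. The vector $Y$ is
\emph{weakly associated} (see \cite{BDD}) if $\Cov(f(Y),g(Y))\ge0$ whenever $f$ and $g$ are
bounded increasing Borel functions of disjoint sets of coordinates. For $d=2$ this
is positive quadrant dependence \cite{Leh}. We use Pitt's theorem \cite{Pitt} in the
following form: a possibly degenerate Gaussian vector whose covariance matrix has
nonnegative entries is associated.

For an increasing set $A$ other than $\emptyset$ and $\bbr^d$, let
\[
\phi_A(x)=\sup\{s\in\bbr:\ x-s\one\in A\}.
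\]
This function is finite and increasing, and
\begin{equation}\label{eq:phi}
\phi_A(x+s\one)=\phi_A(x)+s,\qquad \{\phi_A>0\}\subset A\subset\{\phi_A\ge0\}.
\end{equation}
In particular, $|\phi_A(x)-\phi_A(y)|\le\|x-y\|$.

Let $(X_t)_{t\ge0}$ be a L\'evy process in $\bbr^d$ with Gaussian covariance $\Sigma$ and
L\'evy measure $\nu$ (see Sato \cite{Sato}). The conditions of Pitt and of Resnick are
\begin{equation}\label{eq:PR}
\Sigma_{ij}\ge0\ \text{ for all } i,j,\qquad
\nu\big(\bbr^d\setminus(\bbr^d_+\cup\bbr^d_-)\big)=0 .
\end{equation}
The process has \emph{all exponential moments} if
$\int_{\|u\|>1}e^{s\|u\|}\nu(du)<\infty$ for every $s>0$. It has \emph{bounded jumps} if
$\nu$ is carried by $\{\|u\|\le r\}$ for some $r>0$. Since the drift is irrelevant for
association, a process with all exponential moments will always be centered. Then
$\bbe e^{\ip\lambda{X_t}}=e^{t\psi(\lambda)}$, where (see \cite[Theorem 25.17]{Sato})
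\begin{equation}\label{eq:psi}
\psi(\lambda)=\frac12\ip{\Sigma\lambda}\lambda
+\int\big(e^{\ip\lambda u}-1-\ip\lambda u\big)\nu(du).
\end{equation}
The function $\psi$ is smooth, convex and nonnegative on $\bbr^d$, and $\psi(0)=0$. Finally, set
\[
v=1+\max_{i,j}|\Sigma_{ij}|+\int\|u\|^2\nu(du).
\]

\section{A Necessary Condition}\label{sec:nec}

The covariance representation of \cite{HPAS} expresses $\Cov(f(X_1),g(X_1))$, for smooth
$f$ and $g$, as an average over $(x,y)$ of
\[
\ip{\Sigma\nabla f(x)}{\nabla g(y)}+\int\big(f(x+u)-f(x)\big)\big(g(y+u)-g(y)\big)\nu(du).
\]
Under \eqref{eq:PR}, this expression is nonnegative for all increasing $f$ and $g$. We
only ask for the correct sign on exponentials. For $f=e^{\ip\lambda\cdot}$ and
$g=e^{\ip\mu\cdot}$, the expression is $f(x)g(y)\Gamma(\lambda,\mu)$, where
\begin{align}
\Gamma(\lambda,\mu)&=\ip{\Sigma\lambda}\mu
+\int\big(e^{\ip\lambda u}-1\big)\big(e^{\ip\mu u}-1\big)\nu(du)\nonumber\\
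&=\psi(\lambda+\mu)-\psi(\lambda)-\psi(\mu).\label{eq:Gamma}
\end{align}
Call a pair $(\lambda,\mu)$ \emph{admissible} if $\lambda$ and $\mu$ are nonzero elements
of $\bbr^d_+\cup\bbr^d_-$ with disjoint supports. Define
\begin{equation}\label{eq:gamma}
\gamma=\gamma(\Sigma,\nu)=\inf_{(\lambda,\mu)\text{ admissible}}\
\frac{\Gamma(\lambda,\mu)}{\ip\lambda\one\ip\mu\one}\ \in[-\infty,\infty).
\end{equation}
For $d=2$, this reads
\[
\gamma=\Sigma_{12}+\inf_{a,b\in\bbr\setminus\{0\}}
\int\frac{e^{au_1}-1}{a}\,\frac{e^{bu_2}-1}{b}\,\nu(du).
\]

\begin{prop}\label{prop:nec}
Let $(X_t)$ have all exponential moments. If $X_t$ is weakly associated for some $t>0$,
then $\gamma\ge0$.
\end{prop}

\begin{proof}
Let $(\lambda,\mu)$ be admissible. The functions $f=e^{\ip\lambda\cdot}/\ip\lambda\one$ and
$g=e^{\ip\mu\cdot}/\ip\mu\one$ are increasing, depend on disjoint sets of coordinates, and
are square integrable for the law of $X_t$. By truncation,
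\[
0\le\Cov(f(X_t),g(X_t))
=e^{t\psi(\lambda)+t\psi(\mu)}\,\frac{e^{t\Gamma(\lambda,\mu)}-1}{\ip\lambda\one\ip\mu\one}.
\]
Hence the quotient in \eqref{eq:gamma} is nonnegative.
\end{proof}

\begin{rem}\label{rem:gamma}
(i) The number $\gamma$ is the same for $(X_t)$ and for $(-X_t)$. It does not depend on the
diagonal of $\Sigma$, nor on the restriction of $\nu$ to the coordinate axes.

(ii) If $(W_t)$ is an independent standard real Brownian motion, then replacing $X_t$ by
$X_t+\varepsilon W_t\one$ replaces $\gamma$ by $\gamma+\varepsilon^2$.

(iii) Let $Q=\Sigma+\int uu^T\nu(du)$ be the covariance matrix of $X_1$. Taking
$\lambda=se_i$, $\mu=se_j$ and $s\to0$ gives $Q_{ij}\ge\gamma$ for $i\ne j$. Since
$Q_{ij}^2\le Q_{ii}Q_{jj}$, all the entries of $Q$ are strictly positive when $\gamma>0$.
\end{rem}

\begin{exmp}\label{ex:gamma}
(i) Let $d=2$, $\alpha>0$, $\beta\ge0$, and
\[
\nu_{\alpha,\beta}=\alpha\big(\delta_{(2,2)}+\delta_{(-2,-2)}\big)
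+\beta\big(\delta_{(1,-1)}+\delta_{(-1,1)}\big).
\]
We use the identity
\begin{equation}\label{eq:sinh}
(e^a-1)(e^b-1)+(e^{-a}-1)(e^{-b}-1)=8\sinh\tfrac a2\,\sinh\tfrac b2\,\cosh\tfrac{a+b}2 .
\end{equation}
With $\Sigma=0$, it gives $\Gamma(ae_1,be_2)=8\sinh(a/2)\sinh(b/2)H(a,b)$, where
\begin{align*}
H(a,b)&=4\alpha\cosh\tfrac a2\,\cosh\tfrac b2\,\cosh(a+b)-\beta\cosh\tfrac{a-b}2\\
&\ge2\alpha\cosh\tfrac{a+b}2+(2\alpha-\beta)\cosh\tfrac{a-b}2,
\end{align*}
with equality when $b=-a$. Therefore $\gamma\ge4\alpha$ if $\beta\le2\alpha$, and
$\gamma=-\infty$ if $\beta>2\alpha$.

(ii) Let $\tilde\nu_{\alpha,\beta}(E)=\int_0^1\nu_{\alpha,\beta}(s^{-1}E)\,ds/s$. On each of
four rays, this L\'evy measure has a density $k(\rho)/\rho$ with $k$ decreasing. So
$X_t$ is self-decomposable for every $t$ and every $\Sigma$, by \cite[Theorem 15.10]{Sato}.
With $\Sigma=0$,
\[
\Gamma(ae_1,be_2)=8\int_0^1\sinh\tfrac{sa}2\,\sinh\tfrac{sb}2\,H(sa,sb)\,\frac{ds}s .
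\]
Hence $\gamma\ge2\alpha$ if $\beta\le2\alpha$. If $\beta>2\alpha$, then taking $b=-a$ and
$a\to\infty$ gives $\gamma=-\infty$.

(iii) Let $\nu=\nu_{\alpha,0}$ and $\Sigma_{11}=\Sigma_{22}=-\Sigma_{12}=8\alpha$. Then
\[
\frac{\Gamma(ae_1,be_2)}{ab}=8\alpha\Big(\frac{\sinh a}a\,\frac{\sinh b}b\,\cosh(a+b)-1\Big),
\]
so that $\gamma=0$. The coordinates of $X_t$ are uncorrelated. They are not independent,
since $\Gamma(e_1,e_2)\ne0$.
\end{exmp}

\section{Uniform Bounds by Exponential Tilting}\label{sec:tilt}

In this section, the jumps of $(X_t)$ are bounded by $r$, and $\gamma>0$. For $t>0$, set
\[
Y=\frac{X_t}{\sqrt t},\qquad
\Psi(\lambda)=\ln\bbe e^{\ip\lambda Y}=t\psi\Big(\frac\lambda{\sqrt t}\Big),\qquad
h=\frac r{\sqrt t}.
\]
The infimum in \eqref{eq:gamma} is unchanged when $\psi$ is replaced by $\Psi$. Thus, for
all $\lambda,\mu\in\bbr^d_+$ with disjoint supports,
\begin{align}
\Psi(\lambda)+\Psi(\mu)&\le\Psi(\lambda+\mu)-\gamma|\lambda||\mu|,\label{eq:H1}\\
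\Psi(-\lambda)+\Psi(-\mu)&\le\Psi(-\lambda-\mu)-\gamma|\lambda||\mu|,\label{eq:H2}\\
\Psi(\lambda-\mu)&\le\Psi(\lambda)+\Psi(-\mu)-\gamma|\lambda||\mu|.\label{eq:H3}
\end{align}
Let $K$ be the constant of Lemma~\ref{lem:ball} of the Appendix. We put
$\eta=\min(1,\gamma/20)$, and assume that $t$ is so large that
\begin{equation}\label{eq:tlarge}
(K+d)h\le\eta .
\end{equation}
\emph{In this section and the next, constants depend only on $d$, $v$ and $\gamma$. In
particular, they do not depend on $t$.}

For $\lambda\in\bbr^d$, let $d\bbp_\lambda=e^{\ip\lambda Y-\Psi(\lambda)}d\bbp$. Under
$\bbp_\lambda$, the vector $Y$ is infinitely divisible with Gaussian covariance $\Sigma$.
Its L\'evy measure is the image of $te^{\ip\lambda u/\sqrt t}\nu(du)$ under
$u\mapsto u/\sqrt t$, and so is carried by $\{\|u\|\le h\}$. Its mean is
$\nabla\Psi(\lambda)$, and its covariance matrix is
\[
\nabla^2\Psi(\lambda)=\Sigma+\int uu^Te^{\ip\lambda u/\sqrt t}\nu(du).
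\]
Therefore,
\begin{equation}\label{eq:hess}
\ip{\nabla^2\Psi(\lambda)\xi}\xi\le v\,e^{h|\lambda|}|\xi|^2,\qquad\xi\in\bbr^d .
\end{equation}
Since $\Psi(0)=0$, $\nabla\Psi(0)=0$ and $h\le1$, it follows that
\begin{equation}\label{eq:growth}
0\le\Psi(\lambda)\le\frac v2|\lambda|^2e^{|\lambda|},\qquad
\ip\lambda{\nabla\Psi(\lambda)}\le v|\lambda|^2e^{|\lambda|}.
\end{equation}

The next two propositions are versions of Cram\'er's lower and upper bounds. Their
exponents are accurate up to a constant plus a small multiple of the norm of the tilt,
however far in the tails the event lies.

\begin{prop}\label{prop:lower}
There is a constant $c_1>0$ such that, for every $z\in\bbr^d$, there exists
$\lambda\in\bbr^d_+$ with
\begin{align}
\bbp(Y\ge z)&\ge c_1\exp\big(-\ip\lambda z+\Psi(\lambda)-3\eta|\lambda|\big)\label{eq:low1}\\
&\ge c_1\exp\big(-v|\lambda|^2e^{|\lambda|}-3|\lambda|\big).\label{eq:low2}
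\end{align}
\end{prop}

\begin{proof}
Let $i\ne j$ and $s,s'>0$. By \eqref{eq:H3} and since $\Psi\ge0$,
\[
\Psi(se_i)\ge\gamma ss'-\Psi(-s'e_j).
\]
As $s'$ is arbitrary, $\Psi(se_i)/s\to\infty$ when $s\to\infty$. By \eqref{eq:H1},
$\Psi(\lambda)\ge\sum_i\Psi(\lambda_ie_i)$ on $\bbr^d_+$. Hence $\Psi$ grows superlinearly
on $\bbr^d_+$, and $\ip\lambda{z+\eta\one}-\Psi(\lambda)$ attains its maximum over
$\bbr^d_+$ at some $\lambda$. With $m=\nabla\Psi(\lambda)$, the optimality conditions are
\begin{equation}\label{eq:kkt}
m\ge z+\eta\one,\qquad\ip\lambda m=\ip\lambda z+\eta|\lambda| .
\end{equation}
So on the event $\{\|Y-m\|\le\eta\}$ we have $Y\ge z$ and
$\ip\lambda Y\le\ip\lambda z+2\eta|\lambda|$. This gives
\[
\bbp(Y\ge z)\ge\exp\big(-\ip\lambda z+\Psi(\lambda)-2\eta|\lambda|\big)\,
\bbp_\lambda(\|Y-m\|\le\eta).
\]
By \eqref{eq:tlarge}, Lemma~\ref{lem:ball} applies to $Y-m$ under $\bbp_\lambda$, with
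$\rho=\eta$. Using \eqref{eq:hess}, and then $dh\le\eta$,
\[
\bbp_\lambda(\|Y-m\|\le\eta)\ge c_0\Big(1+\frac{v\,e^{h|\lambda|}}{\eta^2}\Big)^{-d/2}
\ge c_0\Big(1+\frac v{\eta^2}\Big)^{-d/2}e^{-\eta|\lambda|}.
\]
This proves \eqref{eq:low1}. Since $\ip\lambda z\le\ip\lambda m$ by \eqref{eq:kkt},
the bound \eqref{eq:low2} follows from \eqref{eq:growth}.
\end{proof}

For the upper bound we use the classical device of integrating the likelihood ratios over
the tilt.

\begin{prop}\label{prop:upper}
There is a constant $C_1$ such that every Borel set $E$ with $\bbp(Y\in E)>0$ contains a
point $x$ for which
\begin{equation}\label{eq:up}
\bbp(Y\in E)\le C_1\exp\big(-\ip\theta x+\Psi(\theta)+2\eta|\theta|\big)
\quad\text{for all }\theta\in\bbr^d .
\end{equation}
\end{prop}

\begin{proof}
Let
\[
I(x)=\sup_{\theta\in\bbr^d}\big(\ip\theta x-\Psi(\theta)-2\eta|\theta|\big)\in[0,\infty].
\]
Fix $x$ in the support of the law of $Y$. For all $\theta$,
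\[
\Psi(\theta)\ge\ip\theta x-\eta|\theta|+\ln\bbp(\|Y-x\|\le\eta).
\]
Hence the supremum defining $I(x)$ is attained at some $\theta_0$, and at this point
$\|x-\nabla\Psi(\theta_0)\|\le2\eta$. Let $s=e^{-h|\theta_0|/2}\le1$. If
$|\theta-\theta_0|\le s$, Taylor's formula and \eqref{eq:hess} give
\[
\ip\theta x-\Psi(\theta)-\eta|\theta|
\ge\ip{\theta_0}x-\Psi(\theta_0)-\eta|\theta_0|-3-2v .
\]
The set of such $\theta$ has volume $(2s)^d/d!\ge2^de^{-\eta|\theta_0|}/d!$. Therefore,
for a constant $C$,
\[
e^{I(x)}\le C\int_{\bbr^d}e^{\ip\theta x-\Psi(\theta)-\eta|\theta|}d\theta .
\]
Taking $x=Y$ and using Fubini's theorem,
\[
\bbe e^{I(Y)}\le C\int_{\bbr^d}e^{-\eta|\theta|}d\theta=C(2/\eta)^d .
\]
It follows that $\bbp(Y\in E)\le C(2/\eta)^d\exp(-\inf_EI)$. In particular $\inf_EI$ is
finite, and any $x\in E$ with $I(x)\le\inf_EI+1$ satisfies \eqref{eq:up} with
$C_1=eC(2/\eta)^d$.
\end{proof}

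\section{Association at Large Times}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $(X_t)$ be a L\'evy process in $\bbr^d$ with bounded jumps, and let $\gamma$ be given by
\eqref{eq:gamma}.

(i) If $\gamma<0$, then there is no $t>0$ for which $X_t$ is associated, or even weakly
associated.

(ii) If $\gamma>0$, then there exists $t_0<\infty$ such that $X_t$ is associated for every
$t\ge t_0$.
\end{thm}

Part (i) is Proposition~\ref{prop:nec}. For part (ii), we keep the notation and the
assumptions of Section~\ref{sec:tilt}. The following lemma plays, for large deviation
exponents, the role of the lattice condition of Fortuin, Kasteleyn and Ginibre \cite{FKG}.
Its gain is linear in the norm of the tilts, and will absorb the errors in
Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\begin{lem}\label{lem:gain}
Let $x,y\in\bbr^d$ be such that neither $x\le y$ nor $y\le x$. Let
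$\lambda,\mu\in\bbr^d_+$, and set
\[
N=|\lambda|+|\mu|,\qquad
\Lambda=\ip\lambda{x\vee y}-\Psi(\lambda)-\ip\mu{x\wedge y}-\Psi(-\mu).
\]
Then there exist $\theta,\theta'\in\bbr^d$ such that $|\theta|+|\theta'|\le N+2$ and
\begin{equation}\label{eq:gain}
\ip\theta x-\Psi(\theta)+\ip{\theta'}y-\Psi(\theta')\ge\Lambda+\frac\gamma2N-30v .
\end{equation}
\end{lem}

\begin{proof}
Partition $\{1,\dots,d\}$ into two nonempty sets $S$ and $T$ such that $x_i\ge y_i$ on $S$
and $y_i\ge x_i$ on $T$. Split $\lambda=\lambda_S+\lambda_T$ and $\mu=\mu_S+\mu_T$
accordingly, and let
\[
p=|\lambda_S|+|\mu_S|,\qquad q=|\lambda_T|+|\mu_T| .
\]
Exchanging $(x,S)$ and $(y,T)$ if necessary, we may assume that $p\ge q$, so that
$p\ge N/2$. If $q\ge1$, let $\lambda'=\lambda_T$ and $\mu'=\mu_T$. If $q<1$, choose
$j\in T$ and let $\lambda'=\lambda_T+e_j$ and $\mu'=\mu_T+e_j$. In both cases, set
\[
\theta=\lambda_S-\mu',\qquad\theta'=\lambda'-\mu_S .
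\]
Then $|\theta|+|\theta'|\le N+2$, and
\begin{equation}\label{eq:lin}
\ip\theta x+\ip{\theta'}y\ge\ip\lambda{x\vee y}-\ip\mu{x\wedge y}.
\end{equation}
Indeed, the two sides are equal in the first case, and differ by $y_j-x_j\ge0$ in the
second. Since $\lambda'$ and $\mu'$ are supported in $T$, \eqref{eq:H3} gives
\begin{align}
\Psi(\theta)+\Psi(\theta')\le{}&\Psi(\lambda_S)+\Psi(\lambda')+\Psi(-\mu_S)+\Psi(-\mu')\nonumber\\
&-\gamma\big(|\lambda_S||\mu'|+|\mu_S||\lambda'|\big).\label{eq:split}
\end{align}

Suppose that $q\ge1$. By \eqref{eq:H1} and \eqref{eq:H2}, the right-hand side of
\eqref{eq:split} is at most
\[
\Psi(\lambda)+\Psi(-\mu)-\gamma\big(|\lambda_S||\lambda_T|+|\mu_S||\mu_T|
+|\lambda_S||\mu_T|+|\mu_S||\lambda_T|\big).
\]
The sum of the four products is $pq\ge p$.

Suppose that $q<1$. Then $|\lambda'|$ and $|\mu'|$ lie in $[1,2]$. So the last term of
\eqref{eq:split} is at most $-\gamma p$, and $\Psi(\lambda')+\Psi(-\mu')\le4e^2v\le30v$ by
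\eqref{eq:growth}. Moreover, $\Psi(\lambda_S)\le\Psi(\lambda)$ and
$\Psi(-\mu_S)\le\Psi(-\mu)$, by \eqref{eq:H1}, \eqref{eq:H2} and $\Psi\ge0$.

In both cases,
$\Psi(\theta)+\Psi(\theta')\le\Psi(\lambda)+\Psi(-\mu)-\gamma p+30v$. Together with
\eqref{eq:lin}, this proves \eqref{eq:gain}.
\end{proof}

It follows that association can only fail on sets whose probabilities stay away from $0$
and $1$.

\begin{prop}\label{prop:central}
There is a constant $\delta>0$ with the following property. If $t$ satisfies
\eqref{eq:tlarge}, and if \eqref{eq:assoc} fails for $Y=X_t/\sqrt t$ and two increasing
Borel sets $A$ and $B$, then $\bbp(Y\in A)$ and $\bbp(Y\in B)$ belong to
$[\delta,1-\delta]$.
\end{prop}

\begin{proof}
Let $P$ be the law of $Y$. The failure of \eqref{eq:assoc} is equivalent to
\begin{equation}\label{eq:fail}
P(A\cap B)\,P(A^c\cap B^c)<P(A\setminus B)\,P(B\setminus A).
\end{equation}
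In particular, $A\setminus B$ and $B\setminus A$ have positive probability. Let
$x\in A\setminus B$ and $y\in B\setminus A$ be the points given by
Proposition~\ref{prop:upper}. Since $A$ and $B$ are increasing, neither $x\le y$ nor
$y\le x$, and
\[
\{z:z\ge x\vee y\}\subset A\cap B,\qquad\{z:z\le x\wedge y\}\subset A^c\cap B^c .
\]
Apply Proposition~\ref{prop:lower} to $Y$ at the point $x\vee y$, and to $-Y$ at the point
$-(x\wedge y)$; the latter is allowed by Remark~\ref{rem:gamma}(i). Call the resulting
tilts $\lambda$ and $\mu$. With $N$ and $\Lambda$ as in Lemma~\ref{lem:gain},
\eqref{eq:low1} gives
\[
P(A\cap B)\,P(A^c\cap B^c)\ge c_1^2\exp(-\Lambda-3\eta N).
\]
Next, use \eqref{eq:up} at $x$ and at $y$, with the vectors $\theta$ and $\theta'$ of
Lemma~\ref{lem:gain}. This gives
\[
P(A\setminus B)\,P(B\setminus A)\le
C_1^2\exp\Big(-\Lambda-\frac\gamma2N+30v+2\eta(N+2)\Big).
\]
Since $5\eta\le\gamma/4$, these two bounds and \eqref{eq:fail} imply
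\[
e^{\gamma N/4}\le(C_1/c_1)^2e^{30v+4}.
\]
Hence $N\le N_0$ for a constant $N_0$. By \eqref{eq:low2}, both $P(A\cap B)$ and
$P(A^c\cap B^c)$ are then at least $\delta=c_1\exp(-vN_0^2e^{N_0}-3N_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that the conclusion is false. Then there are $t_n\to\infty$ satisfying
\eqref{eq:tlarge}, and increasing Borel sets $A_n$ and $B_n$, such that \eqref{eq:assoc}
fails for $Y_n=X_{t_n}/\sqrt{t_n}$. By Proposition~\ref{prop:central}, the probabilities
$\bbp(Y_n\in A_n)$ and $\bbp(Y_n\in B_n)$ lie in $[\delta,1-\delta]$. By the central limit
theorem, $Y_n$ converges in law to the centered Gaussian vector with covariance $Q$. All
the entries of $Q$ are strictly positive, by Remark~\ref{rem:gamma}(iii). This
contradicts Lemma~\ref{lem:gauss} of the Appendix.
\end{proof}

\begin{rem}
(i) The value $\gamma=0$ allows both behaviors. A process with independent coordinates has
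$\gamma=0$ and is associated at all times. The process of Example~\ref{ex:gamma}(iii) has
$\gamma=0$ and is associated at no positive time, since two uncorrelated and positively
quadrant dependent variables are independent \cite{Leh}.

(ii) The restriction to large times cannot be removed. The set of $t\ge0$ for which $X_t$
is associated is closed and stable under addition. If it accumulates at $0$, it is
therefore all of $[0,\infty)$, and then \eqref{eq:PR} holds by \cite{Sam,HPAS}.
\end{rem}

\section{Applications}\label{sec:app}

A small Gaussian perturbation removes the boundary case and turns
Theorem~\ref{thm:main} into an equivalence.

\begin{cor}\label{cor:iff}
Let $(X_t)$ have bounded jumps, and let $(W_t)$ be an independent standard real Brownian
motion. The following are equivalent.

(i) $\gamma\ge0$.

(ii) For every $\var epsilon>0$, the vector $X_t+\varepsilon W_t\one$ is associated for all
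large $t$.

(iii) For every $\varepsilon>0$, the vector $X_t+\varepsilon W_t\one$ is weakly associated
for some $t>0$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Remark~\ref{rem:gamma}(ii).
\end{proof}

\begin{exmp}
(i) Let $\Sigma=0$, and let $\nu$ be either of the measures $\nu_{\alpha,\beta}$ and
$\tilde\nu_{\alpha,\beta}$ of Example~\ref{ex:gamma}. Then $X_t$ is associated for some
$t>0$ if and only if
\[
\beta\le2\alpha,
\]
and in that case it is associated for all large $t$. By comparison, Resnick's condition is
$\beta=0$, while the covariance is nonnegative if and only if $\beta\le4\alpha$.

(ii) Let $\nu=\tilde\nu_{1,2}$ and $\Sigma_{11}=\Sigma_{22}=-\Sigma_{12}=1$. Then
$\gamma\ge1$. For large $t$, the vector $X_t$ is self-decomposable and associated, and it
violates both conditions in \eqref{eq:PR}. So the theorems of \cite{Pitt} and \cite{LRS} do
not extend from stable to self-decomposable laws.
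\end{exmp}

For unbounded jumps, $\gamma\ge0$ is still the strongest closed necessary condition. To
state this, identify a centered L\'evy process having all exponential moments with its
function $\psi$, and use the topology of locally uniform convergence on $\bbr^d$.

\begin{cor}\label{cor:closure}
Among centered L\'evy processes with all exponential moments, the closure of the set of
processes which are associated at some positive time is $\{\gamma\ge0\}$.
\end{cor}

\begin{proof}
By \eqref{eq:Gamma}, the set $\{\gamma\ge0\}$ is closed, so one inclusion follows from
Proposition~\ref{prop:nec}. Conversely, let $\gamma(\Sigma,\nu)\ge0$. For $n\ge1$, choose
$R=R_n\ge1$ such that
\[
\int_{\|u\|>R}\|u\|^2e^{2n\|u\|}\nu(du)\le\frac1n .
\]
Let $\rho=12R$ and $w=v\rho^{-2}e^{-Rn}$, and define
\[
\Sigma_n=\Sigma+\frac2n\one\one^T,\qquad
\nu_n=\nu|_{\{\|u\|\le R\}}+w(\delta_{\rho\one}+\delta_{-\rho\one}).
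\]
Let $(\lambda,\mu)$ be admissible and $M=\max(|\lambda|,|\mu|)$. We estimate the quotient
in \eqref{eq:gamma} for $(\Sigma_n,\nu_n)$. The added Gaussian term contributes $2/n$. By
\eqref{eq:sinh}, and since $\sinh(s)/s\ge\cosh(s/2)$, the two atoms contribute at least
\[
w\rho^2e^{\rho M/4}=v\,e^{3RM-Rn}.
\]
For the remaining terms we use $|e^{\ip\lambda u}-1|\le|\lambda|\,\|u\|e^{|\lambda|\|u\|}$.
If $M\le n$, then $\Sigma$ and the truncated measure together contribute at least
$\gamma(\Sigma,\nu)-1/n\ge-1/n$. If $M>n$, they contribute at least $-ve^{2RM}$, which is
compensated by the atoms. Hence $\gamma(\Sigma_n,\nu_n)\ge1/n$, and by
Theorem~\ref{thm:main} the corresponding process is associated at large times. Finally,
its function $\psi_n$ satisfies, for $|\lambda|\le n/24$,
\[
|\psi_n(\lambda)-\psi(\lambda)|\le|\lambda|^2\Big(\frac2n+v\,e^{R(12|\lambda|-n)}\Big)
\le|\lambda|^2\Big(\frac2n+v\,e^{-n/2}\Big).
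\]
So $\psi_n\to\psi$ locally uniformly.
\end{proof}

When exponential moments are not available, heavy tails on the diagonal can hide any
dependence structure. The next result is in the spirit of the theorem of Pomatto, Strack
and Tamuz \cite{PST} on stochastic domination under independent noise.

\begin{thm}\label{thm:heavy}
For every random vector $Y$ in $\bbr^d$, there is a symmetric infinitely divisible real
random variable $V$, independent of $Y$, such that $Y+sV\one$ is associated for all large
$s$. In particular, for every covariance matrix $\Sigma$ and every L\'evy measure $\nu$,
there is an associated infinitely divisible vector with Gaussian covariance $\Sigma$ whose
L\'evy measure agrees with $\nu$ outside the line $\bbr\one$.
\end{thm}

\begin{proof}
Let $R=\|Y\|$. Take $S$, $U$ and $L$ independent of each other and of $Y$, where $U$ is
uniform on $(0,1)$, $L$ has density $e^{-|x|}/2$, and $S\ge1$ satisfies
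\[
\bbp(S>x)=\bbp(R>x/2)^{1/4},\qquad x\ge1 .
\]
Set $V=SL/U$. Since $L$ is a centered Gaussian variable with an exponentially distributed
variance, $V$ is a centered Gaussian variable whose variance is a mixture of exponential
variables. Such a mixture is infinitely divisible by the Goldie--Steutel theorem
\cite[Theorem 51.6]{Sato}, and it has no drift since its support contains $0$. By
subordination \cite[Theorem 30.1]{Sato}, $V$ is infinitely divisible without Gaussian
component. So the second assertion follows from the first.

Let $F$ and $f$ be the distribution function and the density of $V$, and let
$m=\min(F,1-F)$. For $x\ge0$,
\[
\int_0^1e^{-ux}du\ge\frac1{1+x},\qquad\int_0^1ue^{-ux}du\le\frac e{(1+x)^2}.
\]
Conditioning on $S$, we obtain
\[
m(a)\ge\frac12\,\bbe\frac S{S+|a|}\ge\frac14\,\bbp\Big(R>\frac{1+|a|}2\Big)^{1/4},\qquad
f(x)\le\frac e2\,\bbe\frac S{(S+|x|)^2}.
\]
If $|x-a|\le(1+|a|)/2$, then $S+|x|\ge(S+|a|)/2$, and so $f(x)\le11\,m(a)/(1+|a|)$. For
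$s\ge1$, let
\[
D(a)=\sup_{|x-a|\le R/s}|F(x)-F(a)| .
\]
On the event $\{R/s\le(1+|a|)/2\}$, we have $D(a)\le11\,m(a)\min(R/s,1)$. On its
complement $D(a)\le1$, and this complement has probability at most
\[
\bbp\Big(R>\frac s2\Big)^{1/2}\,\bbp\Big(R>\frac{1+|a|}2\Big)^{1/2}
\le16\,\bbp\Big(R>\frac s2\Big)^{1/2}m(a)^2 .
\]
Hence, for all large $s$,
\begin{equation}\label{eq:D}
\bbe D(a)^2\le\frac{m(a)^2}{16}\quad\text{for every }a\in\bbr .
\end{equation}

Fix such an $s$, and let $A_1$ and $A_2$ be increasing Borel sets other than $\emptyset$ and
$\bbr^d$. Put $a_i=-\phi_{A_i}(0)/s$ and $a_i'=-\phi_{A_i}(Y)/s$. By \eqref{eq:phi}, the
event $\{Y+sV\one\in A_i\}$ coincides almost surely with $\{V>a_i'\}$. Given $Y$, the
covariance of the indicators of these two events is
\[
F(a_1'\wedge a_2')\big(1-F(a_1'\vee a_2')\big)\ge m(a_1')m(a_2').
\]
Moreover $|a_i'-a_i|\le R/s$, so that $|F(a_i')-F(a_i)|$ and $|m(a_i')-m(a_i)|$ are at most
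$D(a_i)$. By \eqref{eq:D} and the Cauchy--Schwarz inequality, the unconditional covariance
is at least
\[
\bbe\,m(a_1')m(a_2')+\Cov\big(F(a_1'),F(a_2')\big)
\ge\Big(1-\frac14-\frac14-\frac1{16}-\frac1{16}\Big)m(a_1)m(a_2),
\]
which is positive.
\end{proof}

Three questions remain. The first is to estimate the time $t_0$ in
Theorem~\ref{thm:main}; the only non-quantitative step in our proof is
Lemma~\ref{lem:gauss}. The second is to decide the case $\gamma=0$. The third is to find
the criterion for L\'evy measures with exponential tails, such as those of variance gamma
vectors, which lie between the settings of Theorems~\ref{thm:main} and~\ref{thm:heavy}.

\appendix
\section{Appendix}

The first lemma is a lower bound of the type known for concentration functions (see Esseen
\cite{Ess}), but located at the mean. Its proof uses a minorant with compactly supported
Fourier transform, as in the method of Beurling and Selberg. No nondegeneracy is assumed.

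\begin{lem}\label{lem:ball}
There are $K,c_0>0$, depending only on $d$, with the following property. Let $Z$ be a
centered infinitely divisible vector in $\bbr^d$ whose L\'evy measure is carried by
$\{\|u\|\le h\}$. Assume that $\bbe\ip\xi Z^2\le q|\xi|^2$ for all $\xi\in\bbr^d$. Then,
for every $\rho\ge Kh$,
\[
\bbp(\|Z\|\le\rho)\ge c_0\Big(1+\frac q{\rho^2}\Big)^{-d/2}.
\]
\end{lem}

\begin{proof}
Let $\mathcal B=\{\xi:|\xi|\le1\}$. Fix a smooth even probability density $\chi$ supported
in $\mathcal B/2$, and set
\[
k=\chi*\chi,\qquad g(x)=\int k(\xi)e^{i\ip\xi x}d\xi .
\]
Then $0\le g\le1$, and $k$ is nonnegative and supported in $\mathcal B$. Since $k(0)>0$,
there are $s\in(0,1/2]$ and $c>0$ such that $k\ge c$ on $s\mathcal B$.

Assume first that $h\le1$. Let $\varphi$ be the characteristic function of $Z$, and let
$\sigma(\xi)=\bbe\ip\xi Z^2$. The L\'evy--Khintchine formula and the inequality
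$|e^{iy}-1-iy+y^2/2|\le|y|^3/6$ show that, on $\mathcal B$,
\[
\varphi=e^{-\sigma/2+\omega},\qquad|\omega|\le h\sigma/6 .
\]
Consequently, on $\mathcal B$,
\[
|\varphi|\le e^{-\sigma/4},\qquad
|\varphi-e^{-\sigma/2}|\le\frac{h\sigma}6e^{-\sigma/3}\le h\,e^{-\sigma/4}.
\]
Let $J=\int_{\mathcal B}e^{-\sigma/4}d\xi$. Since $\sigma$ is a quadratic form,
\[
\int k\,e^{-\sigma/2}d\xi\ge cs^d\int_{\mathcal B}e^{-s^2\sigma/2}d\xi\ge cs^dJ .
\]
For $\ell\ge1$, the function $g(x)(1-\ell^{-2}\sum_ix_i^2)$ is at most the indicator of
$\{\|x\|\le\ell\}$, and it equals $\int(k+\ell^{-2}\Delta k)e^{i\ip\xi x}d\xi$. Therefore,
\[
\bbp(\|Z\|\le\ell)\ge\int(k+\ell^{-2}\Delta k)\varphi\,d\xi
\ge\big(cs^d-h\sup k-\ell^{-2}\sup|\Delta k|\big)J .
\]
Choose $\ell\ge1$ and $h_0\in(0,1]$, depending only on $d$, so that the last factor in
parentheses is at least $cs^d/2$ for $h\le h_0$. Integrating over
$(1+q)^{-1/2}\mathcal B$ gives $J\ge c'(1+q)^{-d/2}$, with $c'>0$ depending only on $d$.
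Hence, when $h\le h_0$,
\[
\bbp(\|Z\|\le\ell)\ge\tfrac12cc's^d(1+q)^{-d/2}.
\]
In general, set $K=\ell/h_0$ and apply this bound to $\ell Z/\rho$, using
$1+\ell^2q/\rho^2\le\ell^2(1+q/\rho^2)$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $Y_n$ converge in law to a centered Gaussian vector $G$ whose covariance matrix $Q$ has
strictly positive entries. Let $A_n$ and $B_n$ be increasing Borel sets such that
$\bbp(Y_n\in A_n)$ and $\bbp(Y_n\in B_n)$ lie in $[\delta,1-\delta]$, for some $\delta>0$.
Then
\[
\liminf_{n\to\infty}\big(\bbp(Y_n\in A_n\cap B_n)-\bbp(Y_n\in A_n)\bbp(Y_n\in B_n)\big)>0 .
\]
\end{lem}

\begin{proof}
Pass to a subsequence along which the lower limit is attained. The sequence $(Y_n)$ is
tight. So, by \eqref{eq:phi} and the Lipschitz property, the assumption on the
probabilities forces $\phi_{A_n}(0)$ and $\phi_{B_n}(0)$ to be bounded. By the
Arzel\`a--Ascoli theorem, along a further subsequence $\phi_{A_n}$ and $\phi_{B_n}$
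converge locally uniformly to functions $\phi_1$ and $\phi_2$. These are continuous and
increasing, and $\phi_i(x+s\one)=\phi_i(x)+s$. It follows that
\begin{equation}\label{eq:conv}
\big(\phi_{A_n}(Y_n),\phi_{B_n}(Y_n)\big)\longrightarrow\big(\phi_1(G),\phi_2(G)\big)
\quad\text{in law}.
\end{equation}

Let $w=\kappa Q\one$, which has strictly positive coordinates for $\kappa>0$. Since
$\ip{Q\one}z^2\le\ip{Q\one}\one\ip{Qz}z$, for $\kappa$ small the matrix $Q-ww^T$ is positive
semidefinite and has nonnegative entries. We may thus write $G=G'+\zeta w$, where $\zeta$
is a standard normal variable independent of $G'$, and where $G'$ is associated by Pitt's
theorem.

For each $x$, the map $s\mapsto\phi_i(x+sw)$ is a continuous and strictly increasing
bijection of $\bbr$, because $w\ge(\min_jw_j)\one$. Let $a_i(x)$ be its zero, which is a
continuous decreasing function of $x$. Then $\bbp(\phi_i(G)=0)=0$ and
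$\{\phi_i(G)>0\}=\{\zeta>a_i(G')\}$. By \eqref{eq:phi} and \eqref{eq:conv}, the lower limit
in the statement is the covariance of the indicators of these two events. Let $\Phi$ be
the standard normal distribution function, and write $a_i$ for $a_i(G')$. Conditioning on
$G'$, this covariance equals
\[
\bbe\Big[\Phi(a_1\wedge a_2)\big(1-\Phi(a_1\vee a_2)\big)\Big]
+\Cov\big(1-\Phi(a_1),1-\Phi(a_2)\big).
\]
The first term is strictly positive. The second is nonnegative, since $G'$ is associated.
\end{proof}

\end{document}
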